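\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheoremstyle{principle}{}{}{\itshape}{}{\bfseries}{.}{.5em}{\thmnote{#3}#1}
\theoremstyle{principle}
\newtheorem*{principle}{}

\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conv}{\mathord{\downarrow}}
\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\WKL}{\mathsf{WKL}_0}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\HYP}{\mathsf{HYP}}

\begin{document}

\title[Hyperimmunity and the finite intersection principle]{On the hyperimmunity of solutions to the finite intersection principle}
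\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dzhafarov and Mummert proved that there is a computable family of sets whose maximal pairwise intersecting subfamilies all have hyperimmune degree. We give a short proof of this theorem. The family is defined by one formula, and the verification is a direct diagonalization. The same family works for the finite intersection principle, and the argument goes through in $\RCA$. We also show that the degrees computing a solution for this family are exactly the hyperimmune ones.
\end{abstract}

\maketitle

\section{Introduction}

Many of the classical equivalents of the axiom of choice, catalogued by Rubin and Rubin \cite{RR}, assert that some maximal object exists. Their countable versions need no choice, but the maximal object may be impossible to compute. This article concerns one such statement, together with its variant for pairwise intersections:

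\begin{principle}[Finite intersection principle]
Among the subfamilies of a given family of sets that have the finite intersection property, there is one that is maximal under inclusion.
\end{principle}

The effective content of this principle was first investigated by Dzhafarov and Mummert \cite{DM}. Their central result \cite[Theorem 3.1]{DM} is that, for a suitable computable family, every maximal pairwise intersecting subfamily has hyperimmune degree. They build the family in stages, using trap sets and two types of potential sets attached to finite strings. The verification is an induction over the strings that could begin an enumeration of a solution. Our purpose is to prove the same theorem more simply. Background in computability theory and reverse mathematics can be found in Soare \cite{Soare} and Simpson \cite{Simpson}.

Later work has approached the theorem through genericity. Diamondstone, Downey, Greenberg, and Turetsky \cite{DDGT} showed that a $1$-generic set computes a solution to every computable instance, and that a $\Delta^0_2$ degree with this ability bounds a $1$-generic. Cholak, Downey, and Igusa \cite{CDI} removed the $\Delta^0_2$ hypothesis. They read a path through a labeled binary tree from a solution, and show that either the path is $1$-generic or the solution computes $\emptyset'$. For pairwise intersections, their labeling requires a priority argument. Cintioli \cite{Cintioli} recently replaced the priority argument by projection, nesting, and Helly lemmas for a system of open sets, and thereby carried out the pairwise case in $\RCA$. Since $1$-generic sets have hyperimmune degree, each of the last two papers reproves the theorem of Dzhafarov and Mummert on the way to a stronger conclusion.

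The proof below aims at hyperimmunity alone. It needs no tree, no stage-by-stage construction, and no division into cases according to the solution, and it relies on none of the results just mentioned. Its closest ancestor is the warm-up argument in \cite[Section 3]{DM}, which rules out computable solutions, and from which we take the idea of a trap set accompanied by a sequence of potential sets. The new point is that the family need not react to possible solutions at all: the only pairs of sets that ever have to be disjoint consist of a trap and one of its own potential sets.

We now fix terminology, following \cite{DM}.

\begin{definition}\label{def_family}\
\begin{enumerate}
\item A \emph{family} is a sequence $A = \pair{A_i : i \in \omega}$ of subsets of $\omega$, called its \emph{members}. It is \emph{nontrivial} if some member is nonempty. Its Turing degree is that of $\{\pair{i,x} : x \in A_i\}$.
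\item A family $B$ is a \emph{subfamily} of $A$ if each member of $B$ is a member of $A$. Order and repetitions are unrestricted.
\item A family has the \emph{$\overline{D}_2$ intersection property} if any two distinct members intersect. It has the \emph{$F$ intersection property} if every finite collection of two or more distinct members has a common element.
\item A subfamily $B$ of $A$ with one of these properties is \emph{maximal} if no subfamily of $A$ with that property has all the members of $B$ and a further one.
\end{enumerate}
\end{definition}

\noindent The principles $\overline{D}_2\IP$ and $F\IP$ assert that each nontrivial family has a maximal subfamily with the corresponding property. Such a subfamily is called a \emph{solution}.

We write $\Phi_e$ for the $e$th partial computable function, and $\Phi_{e,s}(x)\conv$ if $\Phi_e(x)$ converges within $s$ steps. Pairs are coded by a computable bijection $\pair{\cdot,\cdot} \colon \omega^2 \to \omega$, and finite sets are identified with their canonical indices.

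\section{Hyperimmunity of solutions}\label{sec_hyp}

A function $g$ \emph{dominates} $f$ if $f(x) \leq g(x)$ for all but finitely many $x$. A degree is \emph{hyperimmune} if it computes a function that no computable function dominates. This section is devoted to the following result.

\begin{theorem}[Dzhafarov and Mummert]\label{thm_main}
There is a computable nontrivial family $A$ such that every maximal subfamily of $A$ with the $\overline{D}_2$ intersection property has hyperimmune degree. The same holds, with the same $A$, for the $F$ intersection property.
\end{theorem}

\noindent The hyperimmune-free basis theorem \cite{JS} yields an $\omega$-model of $\WKL$ containing no set of hyperimmune degree. So, as in \cite{DM}, we obtain:

\begin{corollary}
$\WKL$ proves neither $\overline{D}_2\IP$ nor $F\IP$.
\end{corollary}

Here is the idea of the proof. To $\Phi_e$ we assign a trap $C_{\pair{e,0}}$ and potential sets $C_{\pair{e,1}}, C_{\pair{e,2}}, \ldots$. The trap meets $C_{\pair{e,n}}$ just in case $\Phi_e$ converges on $\pair{e,0}$ and $\pair{e,n}$, and nothing else is ever an obstacle to intersection. A solution that omits the trap must therefore list all the potential sets. So before choosing the value $f(\pair{e,n})$, we can afford to wait until the solution lists either $C_{\pair{e,n+1}}$ or the trap. If $\Phi_e$ is total, the trap must eventually be listed. When that happens, there is an $n$ for which we are still waiting and for which $\Phi_e(\pair{e,n})$ is now guaranteed to converge. We diagonalize there.

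\begin{proof}[Proof of Theorem \ref{thm_main}]
\emph{Construction.} Call a finite set $E \subset \omega$ \emph{$s$-certified} if $\Phi_{e,s}(\pair{e,n})\conv$ whenever $\pair{e,0}$ and $\pair{e,n}$ both belong to $E$. Here and below, $n = 0$ is allowed. For $v \in \omega$, let
\[
C_v = \{\pair{E,s} : v \in E \text{ and $E$ is $s$-certified}\}.
\]
These sets are uniformly computable, and for each nonempty finite set $E$,
\begin{equation}\label{eq_meet}
\bigcap_{v \in E} C_v \neq \emptyset
\iff
\Phi_e(\pair{e,n})\conv \text{ whenever } \pair{e,0}, \pair{e,n} \in E.
\end{equation}
Indeed, if $\pair{E',s}$ lies in the intersection, then $E \subseteq E'$ and $E'$ is $s$-certified, which gives the right side. Conversely, if the right side holds, then $\pair{E,s}$ lies in the intersection for all large $s$.

In particular, each $C_{\pair{e,n+1}}$ is nonempty, so $\{v : C_v \neq \emptyset\}$ is an infinite c.e.\ set. Enumerate it computably, without repetition, as $v_0, v_1, \ldots$, and let $A = \pair{C_{v_i} : i \in \omega}$.

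\medskip
\noindent \emph{Verification.} The family $A$ is computable and its members are nonempty. The right side of \eqref{eq_meet} concerns at most two elements of $E$ at a time, so the $F$ and $\overline{D}_2$ intersection properties coincide for subfamilies of $A$. It is thus enough to consider a maximal subfamily $B = \pair{B_i : i \in \omega}$ with the latter property.

A nonempty $C_v$ has an element of the form $\pair{\{w\},s}$ for $w = v$ and for no other $w$. By searching $B_i$ for such an element, $B$ computes the unique function $J$ with $B_i = C_{J(i)}$ for all $i$. Let $M$ be the range of $J$.

\begin{claim}\label{claim_M}
For all $e$ and $n$:
\begin{enumerate}
\item if $\pair{e,0}, \pair{e,n} \in M$, then $\Phi_e(\pair{e,n})\conv$;
\item if $\pair{e,0} \notin M$, then $\pair{e,n+1} \in M$;
\item if $\Phi_e$ is total, then $\pair{e,0} \in M$.
\end{enumerate}
\end{claim}

\begin{proof}
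Any two members of $B$, equal or not, intersect, so (1) follows from \eqref{eq_meet}. Also by \eqref{eq_meet}, the set $C_{\pair{e,n+1}}$ is in $A$ and meets every member of $A$ except possibly $C_{\pair{e,0}}$; and if $\Phi_e$ is total, then $C_{\pair{e,0}}$ is in $A$ and meets every member of $A$. By maximality, a member of $A$ that meets every member of $B$ is in $B$. This gives (2) and (3).
\end{proof}

We define $f \leq_T B$ as follows. On input $\pair{e,n}$, find the least $m$ such that $J(m)$ is $\pair{e,0}$ or $\pair{e,n+1}$, and let
\[
f(\pair{e,n}) =
\begin{cases}
\Phi_e(\pair{e,n}) + 1 & \text{if } \pair{e,0}, \pair{e,n} \in \{J(0), \ldots, J(m)\},\\
0 & \text{otherwise.}
\end{cases}
\]
The search ends by (2), and the computation in the first case converges by (1). Hence $f$ is total.

Suppose some computable function dominates $f$. Changing finitely many of its values, we obtain a total $\Phi_e$ with $f(x) \leq \Phi_e(x)$ for all $x$. By (3), there is a least $m$ with $J(m) = \pair{e,0}$. Let $n \geq 0$ be greatest such that $\pair{e,n} \in \{J(0), \ldots, J(m)\}$. Then $\pair{e,n+1}$ is not in this set, so the search on input $\pair{e,n}$ ends exactly at $m$, and the first case applies. Thus $f(\pair{e,n}) = \Phi_e(\pair{e,n}) + 1$, a contradiction.
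\end{proof}

\section{Comparisons with other principles}\label{sec_other}

The proof of Theorem \ref{thm_main} is now complete. In this section we record its proof-theoretic form and give two complements. Let $\HYP$ be the statement that for each set $S$ there is a function not dominated by any $S$-computable function. Hirschfeldt, Shore, and Slaman \cite[Theorem 5.7]{HSS} proved that $\HYP$ is equivalent over $\RCA$ to the omitting partial types principle, $\OPT$. We recover \cite[Corollary 4.1]{DM}:

\begin{corollary}
Over $\RCA$, each of $\overline{D}_2\IP$ and $F\IP$ implies $\HYP$, and hence $\OPT$.
\end{corollary}

\begin{proof}
Given $S$, repeat the proof of Theorem \ref{thm_main} with $\Phi^S_e$ in place of $\Phi_e$. The family $A$ exists by $\Delta^0_1$ comprehension and the fact that an infinite $\Sigma^0_1$ class of numbers is the range of an injection. The equivalence \eqref{eq_meet} needs only $\Sigma^0_1$ bounding. We read $v \in M$ as an abbreviation of $(\exists i)[J(i) = v]$, so $M$ need not exist as a set. The functions $J$ and $f$ are total and have $\Sigma^0_1$ graphs, so they exist. The last paragraph of the proof uses only minimization for a $\Delta^0_1$ predicate and maxima of finite sets.
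\end{proof}

Our next result shows that no degree-theoretic lower bound better than hyperimmunity holds for our family. In this respect it differs from the families of \cite{CDI} and \cite{Cintioli}, whose solutions compute $1$-generics.

\begin{proposition}\label{prop_sharp}
A degree computes a solution for the family $A$ of Section \ref{sec_hyp} if and only if it is hyperimmune.
\end{proposition}

\begin{proof}
One direction is Theorem \ref{thm_main}. For the other, let $h$ be dominated by no computable function. Say $n$ is \emph{good} for $e$ if $\Phi_{e,h(n)}(\pair{e,j})\conv$ for all $j \leq n$. Enumerate $\pair{e,k}$ into a set $M$ if either
\begin{itemize}
\item $k \geq 1$ and no $n < k$ is good for $e$; or
\item some $n$ is good for $e$, and $\Phi_e(\pair{e,k})\conv$.
\end{itemize}
Then $M$ is nonempty and c.e.\ in $h$. If some $n$ is good for $e$, then $\pair{e,k} \in M$ exactly when $\Phi_e(\pair{e,k})\conv$, and in particular $\pair{e,0} \in M$. If no $n$ is good for $e$, then $\pair{e,k} \in M$ exactly when $k \geq 1$. By \eqref{eq_meet}, the sets $C_v$ for $v \in M$ are nonempty and have the $F$ intersection property, and $h$ computes a subfamily $B$ of $A$ with just these members.

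For maximality, suppose $v = \pair{e,k} \notin M$ and $C_v \neq \emptyset$. If some $n$ is good for $e$, then $\Phi_e(v)$ diverges, so $C_v$ is disjoint from $C_{\pair{e,0}}$, which is in $B$. Otherwise $k = 0$, and $\Phi_e(\pair{e,j})$ diverges for some $j$: if not, the time needed for convergence on all of $\pair{e,0}, \ldots, \pair{e,n}$ would be a computable function of $n$ exceeding $h(n)$ for every $n$. Since $C_v \neq \emptyset$, we have $j \geq 1$. So $C_v$ is disjoint from $C_{\pair{e,j}}$, which is in $B$.
\end{proof}

Dzhafarov and Mummert complemented Theorem \ref{thm_main} with an upper bound \cite[Theorem 4.4]{DM}, which they proved by permitting. It also follows from \cite{DDGT}, since every noncomputable c.e.\ set computes a $1$-generic. For completeness we give a direct proof. It combines the greedy construction of \cite[Proposition 4.3]{DM} with the familiar settling-time argument for the fact about $1$-generics just quoted, and we claim no novelty for the method.

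\begin{theorem}[Dzhafarov and Mummert]
If $A$ is any computable nontrivial family and $W$ is a noncomputable c.e.\ set, then $W$ computes a maximal subfamily of $A$ with the $F$ intersection property.
\end{theorem}

\begin{proof}
Fix a computable enumeration $\pair{W_t : t \in \omega}$ of $W$, and let $m(s)$ be the least $t$ with $W_t \res s = W \res s$. Then $m \equiv_T W$, and $m(s)$ can be computed from $s$ together with any upper bound on $m(s)$.

Let $E_0 = \{i_0\}$, where $A_{i_0} \neq \emptyset$. At step $s$, look for the least $i \leq s$ outside $E_s$ such that $A_i \cap \bigcap_{j \in E_s} A_j$ has an element $\leq m(s)$. Let $E_{s+1} = E_s \cup \{i\}$ if there is one, and $E_{s+1} = E_s$ if not. Then $W$ computes a subfamily whose members are the $A_j$ with $j \in \bigcup_s E_s$, and this subfamily has the $F$ intersection property.

If it is not maximal, there is an $i \notin \bigcup_s E_s$ such that $A_i \cap \bigcap_{j \in E_s} A_j$ is nonempty for every $s$. Let $x_s$ be the least element of this intersection. Choose $s_0 \geq i$ so that no number below $i$ is added at any step $s \geq s_0$. For such $s$ we have $x_s > m(s)$, as otherwise a number $\leq i$ would be added. So from $s$ and $E_s$ we can compute $x_s$, then $m(s)$, and then $E_{s+1}$. Starting from $E_{s_0}$, this computes $m(s)$ for all $s \geq s_0$, although $W$ is noncomputable.
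\end{proof}

We end with a question suggested by Proposition \ref{prop_sharp}. The \emph{disjointness graph} of a family of nonempty sets joins two members when they are disjoint. For the family of Section \ref{sec_hyp}, each component of this graph is a star or a single vertex.

\begin{question}
Which conditions on the disjointness graph of a computable family guarantee that every hyperimmune degree computes a maximal subfamily with the $\overline{D}_2$ intersection property?
\end{question}

\end{document}
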